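# Multi-wave solutions of the extended Korteweg–de Vries equation and of the generalized Camassa–Holm equation: existence, classification and uniqueness

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that traveling waves of the extended Korteweg–de Vries equation and of the generalized Camassa–Holm equation can be superposed. For arbitrary nonlinearities, every train of smooth solitary waves and fronts with increasing speeds and nonvanishing dispersion is the large-time limit of an exact solution. No integrability, Hamiltonian structure, stability or smallness is assumed. We classify all solutions that converge to the train exponentially, and count their free parameters for the extended Korteweg–de Vries equation. For water waves on the undisturbed level, there is exactly one such $N$-soliton solution for each choice of admissible speeds and phases.

**MSC 2010 numbers:** 35Q35, 35Q53, 35C08, 35B40

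**Key words:** multi-soliton solutions, extended Korteweg–de Vries equation, generalized Camassa–Holm equation, Evans function, water waves

## 1. Introduction

One order beyond the Korteweg–de Vries (KdV) approximation, long water waves obey equations with nonlinear dispersion [2]. Particular solutions of such equations can be found by the method of simplest equation [3]. Vitanov, Dimitrova and Kantz [1] applied a modification of this method to the extended KdV equation and to a generalized Camassa–Holm equation. Each of their bounded solutions is a single pulse, subject to algebraic relations among the parameters.

It is natural to ask whether several waves can coexist in one exact solution. For integrable equations this is answered by Hirota's method [4] and by later versions of the method of simplest equation [5]. For higher-order KdV equations the closed-form ansatz fails [6]. For nonintegrable equations of Camassa–Holm type, weak asymptotic two-soliton solutions are known [7].

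A second line of work constructs solutions that approach a sum of waves as $t\to+\infty$. For the semilinear generalized KdV equation, Martel [8] proved existence and uniqueness for subcritical and critical powers. The supercritical case was treated by Côte, Martel and Merle [9] and classified by Combet [10]. Quasilinear Hamiltonian systems with stable waves were treated in [11, 12], and excited waves in [13, 14]. These constructions use a localized Hamiltonian energy or, in [13], large relative speeds. For general coefficients, including the water-wave ones, no such energy is available for the equations of [1].

The goal of this paper is to pass from one wave to any number of waves for both equations. Theorem 1 gives existence and classification without any conservation law or spectral hypothesis. We know of no earlier result of this kind for these equations. Even for the semilinear equation with smooth nonlinearity, it removes the convexity and nondegeneracy assumptions of [9, Theorem 3]. Theorems 2 and 3 count the parameters and give uniqueness for water waves.

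Several ideas are borrowed. High-order approximate solutions come from Grenier [15] and were used for multi-solitons in [11, 13]. The classification by successive decay rates follows [10]. The weighted estimates are of the type introduced in [16], and the Evans function computation at the origin follows Pego and Weinstein [17]. The sector argument in Sect. 4 is inspired by the theory of oscillation kernels [18].

Sect. 2 describes the equations and their waves, and Sect. 3 develops the method of construction. It is applied to the extended KdV equation in Sect. 4 and to the generalized Camassa–Holm equation in Sect. 5. Sect. 6 contains concluding remarks.

## 2. Water-wave equations, their traveling waves and trains of waves

The extended KdV equation is
$$p_1u_t+p_2uu_x+p_3u_{xxx}+p_4u^2u_x+p_5u_xu_{xx}+p_6uu_{xxx}=0,\qquad p_1\ne0. \tag{2.1}$$
For surface waves with amplitude parameter $\epsilon>0$ and shallowness parameter $\delta>0$, the coefficients are [1, 2]
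$$p_1=2,\quad p_2=3,\quad p_3=\tfrac13\delta^2,\quad p_4=-\tfrac34\epsilon,\quad p_5=\tfrac{23}{12}\epsilon\delta^2,\quad p_6=\tfrac56\epsilon\delta^2. \tag{2.2}$$
The generalized Camassa–Holm equation of [1] is
$$u_t+p_1u_x-p_2u_{xxt}-p_3f(u)_{xxx}+\tfrac{p_4}{2}\big[g(u)+p_5f''(u)u_x^2\big]_x=0. \tag{2.3}$$
Here we take $p_2\ge0$ and allow any smooth $f,g$. Both equations have the form
$$(1-\beta\partial_x^2)u_t+\partial_xF(u)=0,\qquad F(u)=a(u)u_{xx}+k(u)u_x^2+h(u), \tag{2.4}$$
with $\beta\ge0$ and smooth $a,k,h$. For (2.1),
$$\beta=0,\quad a=\frac{p_3+p_6u}{p_1},\quad k=\frac{p_5-p_6}{2p_1},\quad h=\frac{3p_2u^2+2p_4u^3}{6p_1}.$$
For (2.3),
$$\beta=p_2,\quad a=-p_3f',\quad k=(\tfrac12p_4p_5-p_3)f'',\quad h=p_1u+\tfrac12p_4g.$$
The flux $F$ is a variational derivative only if $2k=a'$, which fails for (2.2).

A *regular wave* is a nonconstant smooth solution $\phi(x-ct)$ with two properties:

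- $\phi$ and its derivatives converge exponentially at $\pm\infty$, with end states $\phi^\pm$;
- $\alpha=a+\beta c$ has no zero on the closure of the range of $\phi$.

Let $u_0$ be an end state and put $p(u)=\exp\int_{u_0}^u2k/\alpha$. Two integrations give
$$p(\phi)\phi'^2=Z(\phi),\qquad Z(u)=2\int_{u_0}^u\frac{p(s)}{\alpha(s)}\big[c(s-u_0)-h(s)+h(u_0)\big]ds. \tag{2.5}$$
The usual phase-plane argument describes all regular waves. One needs $Z''(u_0)>0$ and an adjacent zero $u_1$ of $Z$ with $\alpha\neq0$ on the closed interval between $u_0$ and $u_1$. A simple zero gives an even solitary wave. A zero of order exactly two gives a monotone front. The pulses of [1] are regular whenever $\alpha$ does not vanish on them.

A *train* consists of regular waves $\phi_1,\dots,\phi_N$ with speeds $c_1<\dots<c_N$, matching states $\phi_j^+=\phi_{j+1}^-$, and arbitrary phases $x_j$. We write
$$R(t,x)=\sum_{j=1}^N\phi_j(\xi_j)-\sum_{j=1}^{N-1}\phi_j^+,\qquad \xi_j=x-c_jt-x_j. \tag{2.6}$$

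## 3. The method of construction

Let $\|\cdot\|_s$ be the norm of $H^s(\mathbb R)$, with $s$ an integer. Functions that agree for large $t$ are identified. Let $\mathcal E_\rho$ be the space of smooth functions $v(t,x)$ with
$$\|\partial_t^nv(t)\|_s=O(e^{-\rho't})\quad\text{for all } n,s \text{ and all }\rho'<\rho,$$
and let $\mathcal E_\infty=\bigcap_\rho\mathcal E_\rho$. Put
$$G=(1-\beta\partial_x^2)^{-1},\qquad \mathcal N(u)=u_t+G\partial_xF(u).$$

The difference $R-\phi_j(\xi_j)$ and its derivatives are bounded. They are exponentially small in $t$ wherever $x/t$ stays in a fixed closed subset of $(c_{j-1},c_{j+1})$, where $c_0=-\infty$ and $c_{N+1}=\infty$. We call this *separation*. It implies $\mathcal N(R)\in\mathcal E_{\gamma_0}$ for some $\gamma_0>0$.

Fix $0<\gamma\le\gamma_0$, and let $\mathcal M_\gamma$ be the set of solutions of (2.4) with $u-R\in\mathcal E_\gamma$. We say that a solution *converges exponentially* to $R$ if $u-R$ is bounded in every $H^s$ and decays exponentially in $L^2$. By interpolation, this means that $u\in\mathcal M_\gamma$ for some $\gamma$.

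Let $\mathcal P$ and $\mathcal P_j$ be the linearizations of $\mathcal N$ at $R$ and at $\phi_j(\xi_j)$. In the coordinates $(t,\xi_j)$ we have $\mathcal P_j=\partial_t-\mathcal A_j$, with $\mathcal A_j$ independent of time.

By Lemma 2 below, the spectrum of $\mathcal A_j$ in $\operatorname{Re}\lambda\le-\gamma$ consists of finitely many eigenvalues. Let $E_j$ be their real generalized eigenspace and put $d=\sum_j\dim E_j$. Let $e_1<\dots<e_l$ be the values of $-\operatorname{Re}\lambda$ that occur. Let $\mathcal Y_i$ be the space of *modes*
$$\sum_j(e^{t\mathcal A_j}y_j)(\xi_j),$$
where $y_j\in E_j$ involves only eigenvalues with real part $-e_i$.

**Theorem 1.** *For every train, $\mathcal M_\gamma$ is nonempty. There are $\nu>0$ and a bijection $Y\mapsto u^Y$ from $\mathcal Y_1\times\dots\times\mathcal Y_l\cong\mathbb R^d$ onto $\mathcal M_\gamma$ such that*
$$u^Y-u^{\tilde Y}-(Y_i-\tilde Y_i)\in\mathcal E_{e_i+\nu} \tag{3.1}$$
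*whenever $Y$ and $\tilde Y$ agree in their first $i-1$ components. If $d=0$, then $\mathcal M_\gamma$ has exactly one element.*

### 3.1. The linearized equation

**Lemma 1.** *Let $s\ge3$ and $\theta>0$. There is a weight $\Theta(t,x)$, bounded above and below by positive constants, such that $J=\int\Theta|\partial_x^sv|^2dx$ satisfies*
$$-J'\le(\theta+Ce^{-\nu_0t})J+C\big(\|v\|_0^2+\|\mathcal Pv\|_s^2\big),\qquad t\ge T_0, \tag{3.2}$$
*for all smooth $v$ with values in $\bigcap_n H^n$. The numbers $T_0$ and $\nu_0>0$ depend only on the train. For $\mathcal P_j$ the same holds with $\Theta=\Theta(\xi_j)$ and without the exponential term.*

*Proof.* Put $\omega_j=\operatorname{sech}\kappa_0\xi_j$, with $\kappa_0$ so small that all derivatives of $\phi_j$ are $O(\omega_j)$. Let $\omega=\sum_j\omega_j$, let $\sigma_j$ be the sign of $a(\phi_j)+\beta c_j$, and put
$$\Theta=\exp\Big(-K\sum_j\sigma_j\int_{-\infty}^x\omega_j\Big),\qquad w=\partial_x^sv.$$
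Below, $r$ denotes a remainder with $\|r\|_0\le\|\mathcal Pv\|_s+C\|v\|_{s-1}$.

Suppose first that $\beta=0$. For large $t$, the function $a=a(R)$ is bounded away from zero, and every $\sigma_j$ equals its sign. We have
$$w_t+aw_{xxx}+B_2w_{xx}+B_1w_x+B_0w=r,$$
where $B_2$, $\partial_xB_1$, $B_0$ and their derivatives are $O(\omega)$. Integration by parts gives
$$J'=\int\big(2\Theta B_2-3(\Theta a)_x\big)w_x^2+\int O(\omega)w^2+2\int\Theta wr .$$
The coefficient of $w_x^2$ is $\Theta\,(3K|a|\omega+O(\omega))$, which exceeds $\Theta\omega$ for large $K$. One more integration by parts gives, for any $\theta'>0$,
$$\int\omega w^2\le\theta'\int\omega w_x^2+C_{\theta'}\|v\|_s\|v\|_{s-1}.$$
So the first term of $J'$ absorbs the second, up to $C\|v\|_s\|v\|_{s-1}$.

Now suppose that $\beta>0$, and let $A'=a$. Since $\beta G\partial_x^2=G-1$,
$$\mathcal N(u)=u_t-\beta^{-1}a(u)u_x+G\partial_x\big[(k-a')(u)u_x^2+h(u)+\beta^{-1}A(u)\big]. \tag{3.3}$$
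Hence $w_t-\beta^{-1}a(R)w_x+B_0w=r$ with $B_0=O(\omega)$, and
$$J'=\int\Theta\Big(\frac K\beta\sum_j\sigma_j\omega_j\,(a(R)+\beta c_j)+O(\omega)\Big)w^2+2\int\Theta wr .$$
By separation, the bracket is at least $-Ce^{-\nu_0t}$ for large $K$.

In both cases,
$$-J'\le Ce^{-\nu_0t}J+C\|v\|_s\big(\|v\|_{s-1}+\|\mathcal Pv\|_s\big).$$
Interpolating $\|v\|_{s-1}$ between $\|w\|_0$ and $\|v\|_0$ gives (3.2). For a single wave, separation is not needed. ∎

We also have $\big|\frac d{dt}\|v\|_0^2\big|\le C\|v\|_3^2+\|\mathcal Pv\|_0^2$. Standard parabolic regularization therefore shows that the backward Cauchy problems for $\mathcal P$ and $\mathcal P_j$ are well posed in $H^s$, $s\ge3$.

**Lemma 2.** *The spectrum of $\mathcal A_j$ in $\operatorname{Re}\lambda\le-\gamma$ consists of finitely many eigenvalues of finite multiplicity. The spectral projection $Q_j$ onto $E_j$ has a smooth, exponentially decaying kernel. Let $L$ be so large that $\mathcal A_j+L$ has only eigenvalues with positive real part on $E_j$. Then, for some $\gamma_1\in(0,\gamma)$,*
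$$\|e^{-t(\mathcal A_j+LQ_j)}\|_{H^3\to H^3}\le Ce^{\gamma_1t},\qquad t\ge0. \tag{3.4}$$

*Proof.* The operator $(1-\beta\partial^2)(\lambda-\mathcal A_j)$ is a third-order differential operator with leading coefficient $\alpha(\phi_j)\ne0$. Its limits at $\pm\infty$ have the characteristic equations
$$\lambda(1-\beta\mu^2)+\mu\big(\alpha(\phi_j^\pm)\mu^2+h'(\phi_j^\pm)-c_j\big)=0.$$
There is no imaginary root if $\operatorname{Re}\lambda\neq0$. Letting $\lambda\to\pm\infty$ shows that, in each open half-plane, the number of roots with negative real part depends only on $\sigma_j$. Thus $\lambda-\mathcal A_j$ is Fredholm of index zero. Its generalized eigenfunctions and those of its adjoint are smooth and decay exponentially [19].

Apply Lemma 1 to $v=e^{\lambda t}y(\xi_j)$, with $\theta=\gamma$ and $\operatorname{Re}\lambda\le-\gamma$. This gives
$$\|y\|_3\le C\big(\|y\|_0+\|(\lambda-\mathcal A_j)y\|_3\big).$$
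Also $|\lambda|\|y\|_0\le C\|y\|_3+\|(\lambda-\mathcal A_j)y\|_0$. So the resolvent exists and is uniformly bounded on $H^3$ for large $|\lambda|$ in this half-plane. The analytic Fredholm theorem gives the first assertion.

The resolvent of $\mathcal A_j+LQ_j$ is then bounded on the whole closed half-plane. By the Gearhart–Prüss theorem [20], a semigroup on a Hilbert space has growth bound less than $\gamma$ if its generator has a bounded resolvent on $\operatorname{Re}\lambda\ge\gamma$. This gives (3.4). ∎

We let $Q_j$ act in the variable $\xi_j$, so that it commutes with $\mathcal P_j$. By separation there is $\nu>0$ such that
$$Q_iQ_j\ (i\ne j),\quad Q_j(\mathcal P-\mathcal P_j),\quad(\mathcal P-\mathcal P_j)Q_j\quad\text{map }\mathcal E_\rho\text{ into }\mathcal E_{\rho+\nu}. \tag{3.5}$$
We take $\nu$ smaller than $\gamma$ and than all the gaps $e_{i+1}-e_i$.

**Lemma 3.** *The operator $\tilde{\mathcal P}=\mathcal P-L\sum_jQ_j$ is a bijection of $\mathcal E_\rho$ for every $\rho\ge\gamma$.*

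*Proof.* Fix $\gamma_2\in(\gamma_1,\gamma)$. Let $\tilde{\mathcal P}v=0$ on $[T,t_1]$, and put
$$m_s=\sup_{T\le t\le t_1}e^{-\gamma_2(t_1-t)}\|v(t)\|_s .$$
Since $\|\mathcal Pv\|_s\le C_s\|v\|_0$, Lemma 1 with $\theta=\gamma_2$ gives
$$m_s\le C_s\big(\|v(t_1)\|_s+m_3\big). \tag{3.6}$$

Choose a smooth partition of unity $\chi_j$ with $\operatorname{supp}\chi_j\subset(c_{j-1},c_{j+1})$, and evaluate it at $x/t$. The commutator $[\mathcal P,\chi_j]$ is $O(1/t)$ from $H^6$ to $H^3$. For the nonlocal part this follows from $[G,\chi_j]=\beta G[\partial_x^2,\chi_j]G$. The operators $(\mathcal P-\mathcal P_j)\chi_j$, $[Q_i,\chi_j]$, and $Q_i\chi_j$ for $i\ne j$, are exponentially small. Hence
$$\|(\mathcal P_j-LQ_j)(\chi_jv)\|_3\le Ct^{-1}\|v\|_6 .$$
Duhamel's formula and (3.4), summed over $j$, give
$$m_3\le C\|v(t_1)\|_3+CT^{-1}m_6. \tag{3.7}$$

For large $T$, inequalities (3.6) and (3.7) yield $m_6\le C\|v(t_1)\|_6$. With the same $T$, inequality (3.6) then yields $m_s\le C_s\|v(t_1)\|_s$ for all $s\ge6$. So the backward propagator of $\tilde{\mathcal P}$ satisfies
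$$\|\mathcal S(t,t_1)\|_{H^s\to H^s}\le C_se^{\gamma_2(t_1-t)}.$$
As $\gamma_2<\gamma$, the equation $\tilde{\mathcal P}v=z\in\mathcal E_\rho$ has in $\mathcal E_\rho$ the unique solution $v(t)=-\int_t^\infty\mathcal S(t,\tau)z(\tau)\,d\tau$. Time derivatives are estimated from the equation. ∎

**Lemma 4.** *Let $\rho\ge\gamma$.*

*(a) For each $z\in\mathcal E_\rho$ there is $v\in\mathcal E_\rho$ with $\mathcal Pv-z\in\mathcal E_{\rho+\nu}$.*

*(b) Let $v\in\mathcal E_\rho$ and $\mathcal Pv\in\mathcal E_{\rho+\nu}$. If $\rho=e_i$, then $v-Y\in\mathcal E_{\rho+\nu}$ for some $Y\in\mathcal Y_i$. If $\rho$ is none of the $e_i$, then $v\in\mathcal E_{\rho'}$ for some $\rho'>\rho$.*

*Proof.* A finite linear system with constant coefficients and forcing in $\mathcal E_\rho$ has a solution in $\mathcal E_\rho$. Indeed, one integrates from $+\infty$ the components with $\operatorname{Re}\lambda>-\rho$, and from a finite time the others.

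(a) Solve $\mathcal P_jV_j=Q_jz$ in $E_j$, with $V_j\in\mathcal E_\rho$. By Lemma 3, solve $\tilde{\mathcal P}w=z-\sum_jQ_jz$ with $w\in\mathcal E_\rho$. Applying $Q_j$ and using (3.5) gives $(\mathcal P_j-L)Q_jw\in\mathcal E_{\rho+\nu}$. All nonzero homogeneous solutions of this finite system grow, so $Q_jw\in\mathcal E_{\rho+\nu}$. Then $v=w+\sum_jV_j$ has the required property.

(b) By (3.5), $\mathcal P_jQ_jv\in\mathcal E_{\rho+\nu}$. Choose $\rho'\in(\rho,\rho+\nu]$ maximal with no $e_i$ in $(\rho,\rho')$. Solving the finite systems, we find a mode $Y$ with $Q_j(v-Y)\in\mathcal E_{\rho'}$ for all $j$. Here $Y\in\mathcal Y_i$ if $\rho=e_i$, and $Y=0$ otherwise. Since $\mathcal PY\in\mathcal E_{\rho+\nu}$, we get $\tilde{\mathcal P}(v-Y)\in\mathcal E_{\rho'}$. Lemma 3 gives $v-Y\in\mathcal E_{\rho'}$. ∎

### 3.2. From approximate to exact solutions

If $U-R\in\mathcal E_\gamma$ and $v\in\mathcal E_\rho$ with $\rho\ge\gamma$, then Taylor's formula gives
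$$\mathcal N(U+v)-\mathcal N(U)-\mathcal Pv\in\mathcal E_{\rho+\nu}. \tag{3.8}$$

**Lemma 5.** *(a) Let $U-R\in\mathcal E_\gamma$ and $\mathcal N(U)\in\mathcal E_\rho$, with $\rho\ge\gamma$. Then (2.4) has a solution $u$ with $u-U\in\mathcal E_\rho$.*

*(b) Two elements of $\mathcal M_\gamma$ whose difference lies in $\mathcal E_\infty$ coincide.*

*Proof.* *Step 1: improving the approximation.* Start from $U_0=U$. By Lemma 4(a) and (3.8), there are $v_n\in\mathcal E_{\rho+n\nu}$ such that $U_{n+1}=U_n+v_n$ satisfies $\mathcal N(U_{n+1})\in\mathcal E_{\rho+(n+1)\nu}$. Multiply $v_n$ by a time cutoff that switches on so late that
$$\|\partial_t^iv_n\|_n\le2^{-n}e^{-(\rho+(n-1)\nu)t},\qquad i\le n.$$
Then $U_\infty=U+\sum_nv_n$ satisfies $U_\infty-U_n\in\mathcal E_{\rho+n\nu}$ for all $n$. Hence $\mathcal N(U_\infty)\in\mathcal E_\infty$. We may therefore assume that $\mathcal N(U)\in\mathcal E_\infty$.

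*Step 2: an energy estimate.* Let $u=U+r$ solve $\mathcal N(u)=\mu r_{xxxx}$, where $0\le\mu\le1$, $t$ is large and $\|r\|_5$ is small. Let $s\ge5$ and $w=\partial_x^sr$. For $\beta=0$,
$$w_t+a(u)w_{xxx}+\big((s+1)a'+2k\big)(u)\,u_xw_{xx}+B_1w_x=\mu w_{xxxx}+z .$$
Here $B_1$ and $\partial_xB_1$ are bounded. The Gagliardo–Nirenberg inequalities give $\|z\|_0\le C_s(\|r\|_s+\|\mathcal N(U)\|_s)$.

Choose $\Gamma(u)>0$ with $3(\Gamma a)'=2\Gamma\,((s+1)a'+2k)$. With this weight, the dispersive terms in $w_x^2$ cancel in $\frac d{dt}\int\Gamma(u)w^2$. The regularizing term contributes $2\mu\int\Gamma ww_{xxxx}\ge-C\|w\|_0^2$.

For $\beta>0$, formula (3.3) gives $w_t-\beta^{-1}a(u)w_x=\mu w_{xxxx}+z$, with the same bound on $z$. We then take $\Gamma=1$.

In both cases $J_s=\|r\|_0^2+\int\Gamma(u)w^2$ is equivalent to $\|r\|_s^2$ and satisfies, uniformly in $\mu$,
$$-J_s'\le C_s\big(J_s+\|\mathcal N(U)\|_s^2\big). \tag{3.9}$$

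*Step 3: passing to the limit.* For $\mu=1/n$ the equation is semilinear and parabolic backward in time. Solve it with $r(n)=0$. As long as $\|r\|_5$ stays small, (3.9) gives
$$\|r(t)\|_s^2\le C_s\int_t^\infty e^{C_s(\tau-t)}\|\mathcal N(U)(\tau)\|_s^2\,d\tau .$$
The right side decays faster than any exponential. By continuity, using $s=5$, the solution exists on $[T,n]$ with $T$ independent of $n$. The bounds hold there for every $s$. A subsequence converges locally in $C^\infty$ as $n\to\infty$, and the limit $r\in\mathcal E_\infty$ gives an exact solution. This proves (a).

For (b), apply (3.9) with $\mu=0$ and with $U$ one of the two solutions. We get $J_5(t)\le e^{C_5(t_1-t)}J_5(t_1)$, and the right side tends to zero as $t_1\to\infty$. ∎

### 3.3. Proof of Theorem 1

Lemma 5(a) with $U=R$ gives a solution $u^{\emptyset}\in\mathcal M_\gamma$.

Suppose that $u^{Y_1\dots Y_{i-1}}$ has been constructed, and let $Y_i\in\mathcal Y_i$. By (3.5) and (3.8),
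$$\mathcal N(u^{Y_1\dots Y_{i-1}}+Y_i)\in\mathcal E_{e_i+\nu}.$$
Lemma 5(a) gives a solution $u^{Y_1\dots Y_i}$ with
$$u^{Y_1\dots Y_i}-u^{Y_1\dots Y_{i-1}}-Y_i\in\mathcal E_{e_i+\nu}.$$
After $l$ steps we obtain $u^Y$, and (3.1) holds. No nonzero element of $\mathcal Y_i$ lies in $\mathcal E_{e_i+\nu}$, so the map is injective.

Let $v\ne0$ be the difference of two elements of $\mathcal M_\gamma$. By Lemma 5(b), there is a largest finite $\rho$ with $v\in\mathcal E_\rho$. By (3.8), $\mathcal Pv\in\mathcal E_{\rho+\nu}$. By Lemma 4(b), $\rho$ is one of the $e_i$.

Now let $u\in\mathcal M_\gamma$. If $l=0$, we conclude that $u=u^\emptyset$. Otherwise $u-u^\emptyset\in\mathcal E_{e_1}$, and Lemma 4(b) gives $Y_1$ with $u-u^{Y_1}\in\mathcal E_{e_1+\nu}$. This difference then lies in $\mathcal E_{e_2}$, and we continue. After $l$ steps, $u-u^Y\in\mathcal E_{e_l+\nu}$, so $u=u^Y$. ∎

## 4. Multi-wave solutions of the extended Korteweg–de Vries equation

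We now compute $d$ for $\beta=0$. After a reflection in $x$, we may assume that $a>0$ on the waves. A solitary wave on the level $u_0$ belongs to a smooth family $\phi_c$ of even waves on the same level. Put
$$P(c)=\int_{\mathbb R}\Pi(\phi_c)\,dx,\qquad \Pi''=p/a,\quad\Pi(u_0)=\Pi'(u_0)=0 .$$

**Theorem 2.** *Let $\beta=0$. The operator $\mathcal A$ of a regular front has no eigenvalue off the imaginary axis. The same holds for a regular solitary wave with $P'(c)\ge0$. If $P'(c)<0$, there are exactly two such eigenvalues $\pm\lambda_0$, and they are real and simple.*

*Consequently, for all small $\gamma$, the number $d$ in Theorem 1 is the number of solitary waves in the train with $P'<0$.*

For the Hamiltonian generalized KdV equation, the slope criterion goes back to [17]. The proof below does not use Hamiltonian structure.

*Proof.* Reflection in $x$ changes $\mathcal A$ into minus the operator of the reflected wave. So it suffices to treat $\operatorname{Re}\lambda>0$. With $m=a/p$ and a suitable potential $q$, we have
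$$\mathcal A=\partial\, m\mathcal L,\qquad\mathcal L=-\partial p\,\partial+q,\qquad \mathcal L\phi'=0 .$$
Let $I=(0,\infty)$ for a solitary wave and $I=\mathbb R$ for a front. Replacing $u$ by $-u$ if necessary, we may assume that $\psi=-\phi'>0$ on $I$. At $+\infty$, $\psi$ behaves like a multiple of $e^{-\kappa x}$ with $\kappa>0$.

For $\operatorname{Re}\lambda\ge0$, the equation $\lambda=a(\phi^+)\mu(\mu^2-\kappa^2)$ has exactly one root with $\operatorname{Re}\mu>0$. It satisfies $\mu>\kappa$ if $\lambda>0$, and $\operatorname{Im}\mu>0$ if $\operatorname{Im}\lambda>0$. The equations
$$\mathcal Av=\lambda v,\qquad\mathcal L(m\hat w')=\lambda\hat w$$
have solutions asymptotic to multiples of $e^{-\mu x}$ at $+\infty$, analytic in $\lambda$ near the closed half-plane [17]. We take them real for real $\lambda$, and equal to $\psi$ and $\chi=\int_x^\infty\psi/m$ at $\lambda=0$. Put $w=\int_x^\infty v$ and $\hat v=-m\hat w'$.

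*Step 1: an invariant sector.* The triple
$$(y_1,y_2,y_3)=\big(v/\psi,\ p(\psi'v-\psi v'),\ \lambda w\big)$$
satisfies on $I$
$$-y_1'=r_1y_2,\qquad-y_2'=r_2y_3,\qquad-y_3'=\lambda r_3y_1, \tag{4.1}$$
with $r_1=1/(p\psi^2)$, $r_2=\psi/m$ and $r_3=\psi$. The triple built from $\hat v,\hat w$ satisfies the same system with $r_2$ and $r_3$ exchanged. What follows applies to both.

Let $0<\arg\lambda\le\pi/2$. Put $s_j=-y_j'/y_j$ and $\vartheta_j=\arg s_j$. As $x\to\infty$, these angles tend to $\arg(\mu-\kappa)$, $\arg(\mu+\kappa)$ and $\arg\mu$. So they are positive for large $x$, and their sum is $\arg\lambda$. With indices modulo 3,
$$-(\log|y_j|)'=\operatorname{Re}s_j,\qquad-\vartheta_j'=\operatorname{Im}s_{j+1}-\operatorname{Im}s_j .$$
While all angles are positive, each is less than $\pi/2$. Then $|y_j|$ grows as $x$ decreases, and $-\vartheta_j'\ge-|s_j|\vartheta_j$. By Gronwall's inequality, the angles stay positive on all of $I$.

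For $\lambda>0$ the $y_j$ have a common sign, and $|y_j|$ grows in the same way. The lower quadrant follows by conjugation.

For a front, $m\mathcal Lv=-y_3$ therefore does not tend to zero at $-\infty$, and $\lambda$ is not an eigenvalue.

For a solitary wave, $y_2(0)=p\psi'v(0)\neq0$. So for $\lambda\ne0$ we may define, at $x=0$,
$$M=-pv'/v,\qquad X=w/v,$$
and likewise $\hat M,\hat X$. Since $\arg(v/w)=\vartheta_3$ on $I$, we have $\operatorname{Re}X\ge0$ and $\operatorname{Re}\hat X\ge0$.

*Step 2: the Evans function.* Define
$$[v,z]=zm\mathcal Lv+p\big(mz'v'-(mz')'v\big),\qquad\text{so that}\quad [v,z]'=z\mathcal Av+v\mathcal L(mz'). \tag{4.2}$$
The function $z_\lambda(x)=\hat w(-x)$ solves the adjoint equation $\mathcal L(mz')=-\lambda z$ and decays at $-\infty$. The constant $D(\lambda)=[v,z_\lambda]$ is the Evans function. Its zeros in $\operatorname{Re}\lambda>0$ are the eigenvalues, counted with algebraic multiplicity [17, 19]. Evaluation at $x=0$ gives
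$$D=-v(0)\hat v(0)\,\Phi,\qquad\Phi=M+\hat M+\lambda X\hat X .$$

If $\lambda=i|\lambda|$, then $\overline{\hat w}$ also solves the adjoint equation. It decays at $+\infty$, so $[v,\overline{\hat w}]=0$. At $x=0$ this reads $M-\overline{\hat M}=\lambda X\overline{\hat X}$. Therefore
$$\operatorname{Im}\Phi=|\lambda|\operatorname{Re}\big(X\overline{\hat X}+X\hat X\big)=2|\lambda|\operatorname{Re}X\operatorname{Re}\hat X\ge0. \tag{4.3}$$

For large $|\lambda|$, stretch $x$ by the factor $|\lambda|^{1/3}$. The coefficients then vary slowly, and the real part of the root $-(\lambda/a)^{1/3}$ is uniformly separated from those of the other two roots. The decaying solution follows the corresponding eigenvector [21]. Thus $-v'/v$, $v/w$, $-\hat v'/\hat v$ and $\hat v/(m\hat w)$ all equal $(\lambda/a)^{1/3}(1+o(1))$, and
$$\Phi=3p\,(\lambda/a)^{1/3}(1+o(1)) \tag{4.4}$$
uniformly in the closed half-plane.

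*Step 3: the origin.* The function $\varphi=\partial_c\phi$ satisfies $\mathcal A\varphi=\psi$, and $\chi=\Pi'(\phi)$ is even. Multiplying $v$ by $e^{\text{const}\cdot\lambda}$, we can arrange that
$$v=\psi+\lambda\varphi+\lambda^2v_2+O(\lambda^3),\qquad\mathcal Av_2=\varphi .$$
Since $(\mathcal A-\lambda)(\psi+\lambda\varphi)=-\lambda^2\varphi$, identity (4.2) gives
$$[\psi+\lambda\varphi,z_\lambda](0)=-\lambda^2\int_{-\infty}^0\varphi z_\lambda,\qquad[v_2,\chi](0)=-\int_0^\infty\varphi\chi .$$
Hence $D=-\lambda^2P'(c)+O(\lambda^3)$. By (4.1),
$$p\psi'v(0)=\lambda\int_0^\infty w\psi/m,\qquad p\psi'\hat v(0)=\lambda\int_0^\infty\hat w\psi .$$
Both integrals are positive at $\lambda=0$. So $\Phi$ is analytic at $0$, and $\Phi(0)$ is a positive multiple of $P'(c)$.

*Step 4: counting zeros.* The function $\Phi$ is real on the positive axis and satisfies (4.3) and (4.4). The Phragmén–Lindelöf principle gives $\operatorname{Im}\Phi>0$ in the open first quadrant. Thus $\Phi$ has no nonreal zero in $\operatorname{Re}\lambda>0$, and $\Phi'>0$ on $(0,\infty)$. Since $\Phi(+\infty)=+\infty$, there is one simple zero if $\Phi(0)<0$, and none otherwise. ∎

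To find the sign of $P'$ we use $B(u)=\int_{u_0}^u(s-u_0)\,p(s)/a(s)\,ds$.

**Lemma 6.** *Let $W(x)$ be smooth and even. Let $\Omega(x)$ be odd, and smooth apart from a simple pole at $0$. Suppose that $W\Omega\to0$ at infinity and $W\Omega'=-\Pi B/(p\phi'^2)$. Then*
$$P'(c)=-2\int_0^\infty W'\Omega\,dx.$$

*Proof.* Differentiating (2.5) with respect to $c$ gives $(\varphi/\phi')'=B/(p\phi'^2)$. Two integrations by parts give
$$\int_{x_0}^\infty\Pi'(\phi)\varphi\,dx=-\big(\Pi\varphi/\phi'+W\Omega\big)(x_0)-\int_{x_0}^\infty W'\Omega\,dx .$$
Both integrals converge as $x_0\to0$. The boundary term is odd and has at most a simple pole, so it tends to zero. ∎

For the coefficients (2.2), the pulses found in [1] can be written as
$$\phi=\frac{30}{11\epsilon}+\frac{43}{18}\delta^2b^2-\frac{43}{6}\delta^2b^2\operatorname{sech}^2\frac{b\xi}2,\qquad b>0. \tag{4.5}$$
They lie on a level of order $1/\epsilon$, and are regular exactly when $\epsilon\delta^2b^2<36/55$. The next theorem also covers the undisturbed level.

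**Theorem 3.** *Consider (2.1) with the coefficients (2.2).*

*(a) There is $c_*>0$ such that regular solitary waves on the level $u_0=0$ exist exactly for $0<c<c_*$, one for each speed up to translation. For any $N$, any speeds $0<c_1<\dots<c_N<c_*$ and any phases, exactly one solution converges exponentially to $\sum_j\phi_{c_j}(x-c_jt-x_j)$ as $t\to+\infty$.*

*(b) All these solitary waves, and all regular pulses (4.5), are spectrally stable.*

*Proof.* Put $y=p_6(u-u_0)/(p_3+p_6u_0)$ and $n=p_5/p_6-2=3/10$. Then $p=(1+y)^{n+1}$. Up to positive constant factors,
$$\Pi=y^2I_1,\qquad B=y^2I_2,\qquad\int_{u_0}^uB=y^3I_3,$$
where
$$(I_1,I_2,I_3)=\int_0^1\big(1-\tau,\ \tau,\ \tau(1-\tau)\big)(1+\tau y)^n\,d\tau .$$
Each logarithmic derivative $yI_i'/I_i$ is an average of $n\tau y/(1+\tau y)$. It therefore lies between $0$ and $ny/(1+y)$.

*Waves on the level $u_0=0$.* Put
$$\sigma(u)=\frac{h(u)}u=\tfrac34u-\tfrac\epsilon8u^2,\qquad\Lambda(u)=\frac1{B(u)}\int_0^u\sigma B'\,ds .$$
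Then $Z=2B(c-\Lambda)$, and $Z''(0)>0$ means $c>0$. Since $\Lambda<0$ for $u<0$, there are no waves of depression. For $u>0$,
$$\Lambda'=\frac{B'}{B^2}\,S\int_0^uB,\qquad S(u)=\frac{\int_0^uB\sigma'}{\int_0^uB}.$$
The average $S$ decreases strictly from $3/4$ to $-\infty$. Hence $\Lambda$ rises from $0$ to a maximum $c_*$ and then falls. This gives the stated range of speeds, and $S>0$ along each wave.

In Lemma 6, take
$$\Omega=-\frac{\sqrt{B/p}}{\phi'},\qquad W=\frac{\Pi\sqrt{p/B}}{\Lambda'}=\text{const}\cdot\frac{y\,I_1I_2^{3/2}(1+y)^{(1-n)/2}}{I_3S}.$$
For $x>0$ we have $\Omega=(2(c-\Lambda))^{-1/2}>0$, from which the required identity follows. Moreover, $y\,\partial_y\log W\ge1-n>0$. So $W$ decreases for $x>0$, and $P'>0$.

*The pulses (4.5).* Here $-1<y<0$, and $\phi'^2$ is proportional to $y^2\tanh^2(bx/2)$. Take
$$\Omega=\coth\frac{bx}2,\qquad W=\text{const}\cdot|y|\,I_1I_2(1+y)^{-n-1},$$
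with a suitable positive constant. Then
$$y\,\partial_y\log W\ge1+(1-n)\frac{|y|}{1+y}>0 .$$
Again $W$ decreases for $x>0$, and $P'>0$.

Theorem 2 now gives (b), and it gives $d=0$ for every $\gamma$. By Theorem 1, each of the nested sets $\mathcal M_\gamma$ has exactly one element. This proves (a). ∎

## 5. Multi-wave solutions of the generalized Camassa–Holm equation

For (2.3), the condition $\alpha\ne0$ reads $p_3f'(\phi)\ne p_2c$. Theorem 1 gives the following statement.

**Corollary.** *Let $f,g$ be smooth, let $p_2\ge0$, and let the other coefficients be arbitrary. Every train of regular waves of (2.3) is the exponential limit of an exact solution. All such solutions are described by Theorem 1. If $p_2=0$, the number of their free parameters is given by Theorem 2.*

As an example, take the last equation solved in [1]:
$$u_t+p_1u_x-p_2u_{xxt}+3p_4uu_x-2p_3u_xu_{xx}+p_3uu_{xxx}=0, \tag{5.1}$$
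with positive coefficients. Here $a=p_3u$, $k=-\frac32p_3$ and $h=p_1u+\frac32p_4u^2$, so $2k\ne a'$. On the level zero, the pulses of [1] are
$$\phi=A\operatorname{sech}^2\frac{b\xi}2,\qquad c=\frac{p_1}{1-p_2b^2},\qquad A=\frac{3(c-p_1)}{3p_4-p_3b^2}. \tag{5.2}$$
For $0<b^2<\min(1/p_2,\,3p_4/p_3)$, both $A$ and $c$ are positive. These pulses are therefore regular, and their speed increases with $b$.

Hence, for any $0<b_1<\dots<b_N$ in this range and any phases, (5.1) has an exact smooth solution with
$$\Big\|u(t)-\sum_{j=1}^NA_j\operatorname{sech}^2\frac{b_j(x-c_jt-x_j)}2\Big\|_s\le C_se^{-\gamma t},\qquad t\ge T,$$
for some $\gamma>0$ and all $s$.

## 6. Concluding remarks

The regular pulses of [1] are one-wave members of a much larger class. For both equations, any compatible collection of regular waves with increasing speeds is realized by an exact solution. The only freedom among exponentially converging solutions comes from the decaying eigenmodes of the individual waves. For the water-wave model on the undisturbed level there are none, so speeds and phases determine the solution, as they do for KdV.

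The results have the following limits.

- The solutions exist on a half-line $t\ge T$ and are not given in closed form. Nothing is claimed about earlier collisions.
- The classification assumes exponential convergence. For the semilinear power equations, [8, 10] do not need this assumption.
- Waves on which the dispersion vanishes, such as peakons, are excluded.
- For (2.3) with $p_2>0$, the number $d$ is finite for each $\gamma$, but we have not computed it.

## References

1. N. K. Vitanov, Z. I. Dimitrova, H. Kantz. Application of the modified method of simplest equation for obtaining exact traveling-wave solutions for the extended Korteweg–de Vries equation and generalized Camassa–Holm equation. arXiv preprint, July 2012.
2. R. S. Johnson. The classical problem of water waves: a reservoir of integrable and nearly integrable equations. J. Nonlinear Math. Phys. 10, Suppl. 1 (2003) 72–92.
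3. N. A. Kudryashov. Simplest equation method to look for exact solutions of nonlinear differential equations. Chaos Solitons & Fractals 24 (2005) 1217–1231.
4. R. Hirota. Exact solution of the Korteweg–de Vries equation for multiple collisions of solitons. Phys. Rev. Lett. 27 (1971) 1192–1194.
5. N. K. Vitanov. The Simple Equations Method (SEsM) and the use of exponential functions for obtaining simple and multisoliton solutions of some nonlinear partial differential equations. arXiv:1909.00330.
6. A. Karczewska, P. Rozmej. Remarks on existence/nonexistence of analytic solutions to higher order KdV equations. arXiv:1901.04176.
7. G. Omel'yanov. Soliton dynamics for the general Degasperis–Procesi equation. arXiv:1712.04410.
8. Y. Martel. Asymptotic N-soliton-like solutions of the subcritical and critical generalized Korteweg–de Vries equations. Amer. J. Math. 127 (2005) 1103–1140.
9. R. Côte, Y. Martel, F. Merle. Construction of multi-soliton solutions for the $L^2$-supercritical gKdV and NLS equations. arXiv:0905.0470.
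10. V. Combet. Multi-soliton solutions for the supercritical gKdV equations. arXiv:1002.2354.
11. M. Ming, F. Rousset, N. Tzvetkov. Multi-solitons and related solutions for the water-waves system. arXiv:1304.5263.
12. C. Audiard. Existence of multi-traveling waves in capillary fluids. arXiv:1809.01454.
13. R. Côte, S. Le Coz. High speed excited multi-solitons in nonlinear Schrödinger equations. arXiv:1007.3034.
14. R. Côte, Y. Martel. Multi-travelling waves for the nonlinear Klein–Gordon equation. Trans. Amer. Math. Soc. 370 (2018) 7461–7487.
15. E. Grenier. On the nonlinear instability of Euler and Prandtl equations. Comm. Pure Appl. Math. 53 (2000) 1067–1091.
16. W. Craig, T. Kappeler, W. Strauss. Gain of regularity for equations of KdV type. Ann. Inst. H. Poincaré Anal. Non Linéaire 9 (1992) 147–186.
17. R. L. Pego, M. I. Weinstein. Eigenvalues, and instabilities of solitary waves. Phil. Trans. Roy. Soc. London A 340 (1992) 47–94.
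18. F. R. Gantmacher, M. G. Krein. Oscillation matrices and kernels and small vibrations of mechanical systems. AMS Chelsea, Providence, 2002.
19. B. Sandstede. Stability of travelling waves. In: Handbook of Dynamical Systems, Vol. 2. North-Holland, Amsterdam, 2002, 983–1055.
20. J. Prüss. On the spectrum of $C_0$-semigroups. Trans. Amer. Math. Soc. 284 (1984) 847–857.
21. W. A. Coppel. Dichotomies in stability theory. Lecture Notes in Math. 629. Springer, Berlin, 1978.
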